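\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}

\DeclareMathOperator{\cf}{cf}
\newcommand{\N}{\mathbb{N}}
\newcommand{\NBD}{\mathfrak{N}(B/D)}
\let\setminus=\smallsetminus
\let\emptyset=\varnothing

\begin{document}

\title[A short proof for $k$-connected sets]{A short proof of the characterisation of $k$-connected sets in infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gollin and Heuer determined when a set of vertices has a $k$-connected subset of a given infinite cardinality, in terms of minors, of topological minors and of tree-decompositions.
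We give a short proof of their theorem for all infinite cardinals, using only Menger's theorem and the $\Delta$-system lemma.
The main observation is that linkages of least weight converge, which removes the need to analyse the ends of the graph.
\end{abstract}

\maketitle

\section{Introduction}

A highly connected piece of a graph can often be recognised in two ways: the graph has a minor from a short list, or it fails to have a suitable tree-decomposition.
This paper is about both descriptions for $k$-connected sets.
Given an integer $k\geq 1$, a set $X$ of at least $k$ vertices is \emph{$k$-connected} in a graph $G$ if any two subsets of $X$ of the same size $j\leq k$ are joined by $j$ disjoint paths of $G$.

For finite graphs, Diestel, Gorbunov, Jensen and Thomassen~\cite{DGJT} related these sets to tree-width, and Geelen and Joeris~\cite{GJ} related them to tree-decompositions of adhesion less than $k$.
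Gollin and Heuer~\cite{GH} showed that the latter duality becomes exact for infinite sets.

\begin{mainthm}[\cite{GH}]\label{thm:1}
Let $\kappa$ be an infinite cardinal. A graph has a $k$-connected set of size $\kappa$ if and only if it has no tree-decomposition of adhesion less than $k$ into parts of size less than $\kappa$.
\end{mainthm}

On the side of minors, Halin~\cite{Halin} found a subdivided $K_{k,\kappa}$ in every $k$-connected graph of uncountable regular order $\kappa$.
Oporowski, Oxley and Thomas~\cite{OOT} treated countable graphs, where one also meets systems of rays and dominating vertices joined in the pattern of a tree.
Gollin and Heuer covered all infinite cardinals, including the singular ones, by finite lists of \emph{$k$-typical} and \emph{generalised $k$-typical} graphs.

\begin{mainthm}[\cite{GH}]\label{thm:2}
For a graph $G$ and an infinite cardinal $\kappa$ the following are equivalent.
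\begin{enumerate}[label=(\alph*)]
\item $G$ has a $k$-connected set of size $\kappa$.
\item Some $k$-typical graph of size $\kappa$ is a minor of $G$ with finite branch sets.
\item Some generalised $k$-typical graph of size $\kappa$ is a topological minor of $G$.
\end{enumerate}
\end{mainthm}

Both results are special cases of the main theorem of~\cite{GH}, Theorem~\ref{thm:main} below, which locates the $k$-connected set inside a prescribed set of vertices.
The original proof is the only one we know of.
It finds the minors by means of end-devouring rays and defining sequences of ends, with a long separate analysis for singular cardinals of countable cofinality.
It finds the tree-decomposition by lifting $k$-lean tree-decompositions from finite graphs through inverse limits and infinite tree sets.

We prove Theorem~\ref{thm:main} without any of these tools.
First, we replace $k$-connectedness by the weaker requirement that any $k$ vertices of the set can be linked to one fixed finite set.
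This condition is dual to the tree-decompositions by a direct uncrossing argument.
Second, we show that any sequence of $k$-sets linked to a finite set has a subsequence whose linkages converge to $k$ disjoint rays and vertices (Theorem~\ref{thm:limit}).
For uncountable sequences this is the $\Delta$-system lemma, applied to entire linkages.
For countable ones it is enough to choose linkages of least weight.
This single statement serves regular and singular cardinals alike.

Some steps follow earlier work, although we prove all of them here.
The tree-like connection of rays in Lemma~\ref{lem:assembly} is as in~\cite{OOT} and \cite[Section~5.2]{GH}.
From \cite[Sections~6 and~7]{GH} we take the pigeonhole argument of Lemma~\ref{lem:template}, the plan of approaching a singular cardinal through bipartite minors of regular sizes, and the rerouting idea of Lemma~\ref{lem:reroute}.
Lemma~\ref{lem:finite} is the branching argument known from representative families~\cite{Monien}.
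The uncrossing in Lemma~\ref{lem:step} is in the manner of Gomory and Hu~\cite{GomoryHu}; see~\cite{LNPSY} for vertex cuts, and~\cite{AJKP} for a related part-by-part construction of infinite tree-decompositions.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:typical} describes the typical graphs, states the main theorem and proves its easy implications.
Section~\ref{sec:linkages} studies sequences of linkages.
The minors are constructed in Section~\ref{sec:regular} for regular and in Section~\ref{sec:singular} for singular cardinals.
Section~\ref{sec:duality} proves the duality and completes the proof.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of~\cite{Diestel}.
Throughout, $G$ is a graph, $k\geq 1$ is an integer and $\kappa$ is an infinite cardinal.
Regular cardinals are infinite, and $0\in\N$.
Whenever we pass to a subsequence of a sequence of regular length, we keep the length and renumber the terms.

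Paths are finite and may be \emph{trivial}, that is, consist of one vertex.
For a path or ray $P$ we write $Pv$, $vP$ and $uPv$ for its parts up to $v$, from $v$ onwards, and between $u$ and $v$.
The set of neighbours of a vertex set or subgraph $C$ outside $C$ is $N(C)$, and $N[C]$ consists of $N(C)$ and the vertices of $C$.
A set $F$ \emph{separates} $Y$ from $S$ if it meets every $Y$--$S$ path, including the trivial ones.
A finite set $Y$ is \emph{linked to} $S$ if there are $|Y|$ disjoint $Y$--$S$ paths. The union of such paths is a \emph{$Y$--$S$ linkage}.

We quote two standard results.

\begin{theorem}[Menger, see {\cite[Section~8.4]{Diestel}}]
In any graph, a finite set $Y$ is linked to a set $S$ unless fewer than $|Y|$ vertices separate $Y$ from $S$.
\end{theorem}

\begin{lemma}[$\Delta$-system lemma, see {\cite[Theorem~II.1.6]{Kunen}}]
Every sequence of finite sets of uncountable regular length has a subsequence of the same length in which any two terms have the same intersection.
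\end{lemma}

A minor with finite branch sets is an \emph{fbs-minor}.
It has $A\subseteq V(G)$ \emph{along} a set $C$ of its vertices if $A$ consists of exactly one vertex from the branch set of each $c\in C$.
A tree-decomposition $(T,(V_t))$ has \emph{adhesion less than $k$} if its \emph{adhesion sets} $V_t\cap V_{t'}$, for $tt'\in E(T)$, all have fewer than $k$ vertices.

We call $Z\subseteq V(G)$ \emph{$k$-anchored at} a finite set $S$ if every subset of $Z$ of size at most $k$ is linked to $S$, and \emph{$k$-anchored} if there is such a finite set $S$.
A $k$-connected set is $k$-anchored at any $k$ of its vertices.

\begin{obs}\label{obs}
If $Z$ is $k$-anchored at $S$, then a set of size less than $k$ separates at most $k-1$ vertices of $Z$ from $S$.
So, given fewer than $\kappa$ such sets, fewer than $\kappa$ vertices of $Z$ are separated from $S$ by one of them.
\end{obs}

\section{Typical graphs}\label{sec:typical}

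We recall the graphs of \cite[Section~3]{GH}. Each has a distinguished set of $\kappa$ vertices, its \emph{core}.

\subsection{$k$-typical graphs}

A \emph{blueprint of order $h$} is a pair $(B,D)$, where $B$ is a tree with $h$ nodes and $D\neq V(B)$ is a set of leaves of $B$.
The graph $\NBD$ has the vertices $d\in D$ and $b_n$ for $b\in V(B-D)$ and $n\in\N$.
Its edges are $b_nb_{n+1}$, the edges $b_nb'_n$ for $bb'\in E(B-D)$, and the edges $b_nd$ for $bd\in E(B)$ with $d\in D$.
The copy of $B-D$ with index $n$ is \emph{layer $n$}.

For regular $\kappa$, the \emph{$k$-typical graphs} are the following.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} The graph $K_{k,\kappa}$. Its core is the infinite side.
\item\label{II} Only for $\kappa=\aleph_0$: the graphs $\NBD$ for blueprints of order $k$. The core is $\{c_n : n\in\N\}$ for some $c\in V(B-D)$.
\end{enumerate}

For singular $\kappa$, fix a strictly increasing sequence $(\kappa_\alpha : \alpha<\cf\kappa)$ of regular cardinals greater than $\cf\kappa$ with supremum $\kappa$.
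Take disjoint complete bipartite graphs with sides $\{y^\alpha_1,\dots,y^\alpha_k\}$ and $Z^\alpha$, where $|Z^\alpha|=\kappa_\alpha$.
The core will be $\bigcup_\alpha Z^\alpha$.
Write $k=\ell+f+h$ with $\ell,f,h\in\N$.
For each $i\leq\ell$ identify all the $y_i^\alpha$.
For each $i$ with $\ell<i\leq\ell+f$ join a new vertex $x_i$ to all the $y_i^\alpha$.
The $k$-typical graphs now arise in two ways.
\begin{enumerate}[label=(\Roman*),start=3]
\item\label{III} If $h=0$, the construction is complete. This is the \emph{$\ell$-degenerate frayed $K_{k,\kappa}$}, which for $\ell=k$ is $K_{k,\kappa}$.
\item\label{IV} Only for $\cf\kappa=\aleph_0$: if $h>0$, choose a blueprint $(B,D)$ of order $h$ and an injection
\[ \sigma\colon\{\ell+f+1,\dots,k\}\to V(B-D)\times\{0,1\}. \]
(This forces $2|D|\leq h$.) Add $\NBD$ and, whenever $\sigma(i)=(b,\varepsilon)$, identify $y_i^\alpha$ with $b_{2\alpha+h+\varepsilon}$ for every $\alpha$.
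\end{enumerate}

\begin{lemma}\label{lem:core}
Every $k$-typical graph has a $k$-connected core.
\end{lemma}

\begin{proof}
Let $U,U'$ be subsets of the core of size $j\leq k$, and let $F$ be a set of fewer than $j$ vertices.
By Menger's theorem it suffices to find a $U$--$U'$ path avoiding $F$. This is clear for type~\ref{I}.
For a blueprint of order $h$ we note:
\begin{itemize}
\item[$(*)$] if $F$ has fewer than $h$ vertices in $\NBD$, then the layers avoiding $F$ lie in one component of $\NBD-F$.
\end{itemize}
Indeed, $F$ misses a ray $b_0b_1\dots$ or a vertex of $D$.
This settles type~\ref{II}, where each of $U$ and $U'$ meets $j$ layers.

For types~\ref{III} and~\ref{IV} pick $z\in U\setminus F$ and $z'\in U'\setminus F$, say $z\in Z^\alpha$ and $z'\in Z^\beta$.
If $\alpha=\beta$, they have $k$ common neighbours.
Otherwise the indices $i\leq\ell+f$ give $\ell+f$ internally disjoint $z$--$z'$ paths.
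If $F$ meets them all, then $h>0$ and $(*)$ applies.
For $\sigma(i)=(b,\varepsilon)$, follow $b_0b_1\dots$ from $y_i^\alpha$ back to $b_0$ if $\varepsilon=0$, and forwards if $\varepsilon=1$.
These $h$ paths and rays are disjoint, so one of them avoids $F$.
It meets more than $h$ layers, and so connects $z$ to a layer avoiding $F$.
The same holds for $z'$, and $(*)$ yields the path.
\end{proof}

\subsection{Generalised $k$-typical graphs}

A \emph{template} is a finite tree $T$ with marked nodes $c,\gamma(1),\dots,\gamma(k)$, not necessarily distinct, which include all nodes of degree at most $2$.
Up to isomorphism there are finitely many templates.

A \emph{generalised $\NBD$}, for a blueprint of order $h$, is obtained as follows.
For each $b\in V(B-D)$ choose a path $P_b$ of length at most $h+2$ from a node $v^b_0$ through $v^b_\bot$ and then $v^b_\top$ to $v^b_1$.
These four nodes need not be distinct, and each of $v^b_0P_bv^b_\bot$ and $v^b_\top P_bv^b_1$ has at most one edge.
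For each neighbour $b'$ of $b$ in $B$ choose a node $\gamma_b(b')$ of $v^b_\bot P_bv^b_\top$.
Now replace every $b_n$ by a copy of $P_b$.
Its edge to $b_{n-1}$ is attached at $v^b_\bot$, its edge to $b_{n+1}$ at $v^b_\top$, and the edge arising from $bb'\in E(B)$ at $\gamma_b(b')$.

A \emph{generalised $k$-typical graph} arises from a $k$-typical graph by the following replacements.
\begin{itemize}
\item In types~\ref{I}, \ref{III} and~\ref{IV}, fix a template and replace each core vertex by a copy of $T$, attaching the edge to its $i$-th neighbour at $\gamma(i)$. The copies of $c$ form the new core.
\item In types~\ref{II} and~\ref{IV}, replace $\NBD$ by a generalised $\NBD$. In type~\ref{II} the copies of $v_1^c$ form the new core. In type~\ref{IV} the edges from $y_i^\alpha$ to $Z^\alpha$ are attached at $v_1^b$ if $\sigma(i)=(b,0)$, and at $v_0^b$ if $\sigma(i)=(b,1)$. That vertex keeps the name $y_i^\alpha$.\footnote{The definition for type~\ref{IV} in the arXiv version of~\cite{GH} has two slips in its indices. The template is given $\ell+f$ attachment nodes instead of $k$, and the choice between $v_1^b$ and $v_0^b$ is expressed by a parity that ignores the offset $h$. We state the version that the construction in \cite[Section~7.3]{GH} produces.}
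\end{itemize}
Deleting the copies of $T$ from a generalised graph of type~\ref{III} or~\ref{IV} leaves its \emph{skeleton}.
This has at most $\cf\kappa$ vertices, among them all the $y_i^\alpha$.

\subsection{Statement of the main theorem}

Statements (a)--(d) and the last sentence below form the main theorem of~\cite{GH}. Our proof runs through the additional statement (e).

\begin{mainthm}\label{thm:main}
Let $G$ be a graph, $k\geq1$ an integer, $A\subseteq V(G)$, and $\kappa\leq|A|$ an infinite cardinal. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item\label{a} Some $A_1\subseteq A$ of size $\kappa$ is $k$-connected in $G$.
\item\label{b} Some $k$-typical graph is an fbs-minor of $G$ with a set $A_2\subseteq A$ of size $\kappa$ along its core.
\item\label{c} $G$ contains a subdivided generalised $k$-typical graph whose core is a set $A_3\subseteq A$ of size $\kappa$.
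\item\label{d} Every tree-decomposition of $G$ of adhesion less than $k$ has a part that cannot be separated from $A$ by fewer than $\kappa$ vertices.
\item\label{e} $A$ has a $k$-anchored subset of size $\kappa$.
\end{enumerate}
If they hold, one can take $A_1=A_2=A_3$.
\end{mainthm}

Theorems~\ref{thm:1} and~\ref{thm:2} are the case $A=V(G)$.

\begin{lemma}\label{lem:easy}
Statement \ref{c} implies \ref{b} with $A_2=A_3$, and \ref{b} implies \ref{a} with $A_1=A_2$.
\end{lemma}

\begin{proof}
Given~\ref{c}, contract the subdivided copies of $T$ and of the paths $P_b$.
The inner vertices of each remaining subdivided edge go to the branch set of one of its ends: to an end outside $D$ for an edge of $\NBD$, to $y_i^\alpha$ for an edge $x_iy_i^\alpha$, and otherwise to the end in the core.
All branch sets are finite, so~\ref{b} holds.

Given~\ref{b}, disjoint paths between core vertices of the minor lift to disjoint paths in $G$ between the corresponding vertices of $A_2$. Now apply Lemma~\ref{lem:core}.
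\end{proof}

\section{Structure of linkages}\label{sec:linkages}

\subsection{Light linkages}

In an arbitrary sequence of linkages, the paths may make ever longer detours before returning to some fixed vertex.
We show that this does not happen if the linkages are chosen economically.

\begin{lemma}\label{lem:finite}
For all $u,v\in V(G)$ and $j\in\N$ there is a finite subgraph $K\subseteq G$ such that, for every set $F$ of fewer than $j$ vertices, $K-F$ contains a $u$--$v$ path if $G-F$ does.
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$ or there is no $u$--$v$ path, any $K$ will do.
Otherwise take a $u$--$v$ path $P$ and add, for each inner vertex $x$ of $P$, the subgraph $K_x$ obtained for $G-x$ and $j-1$.
Suppose that $G-F$ contains a $u$--$v$ path.
Then either $F$ avoids $P$, or it contains such a vertex $x$, in which case $K_x-F$ contains a $u$--$v$ path.
\end{proof}

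Suppose that $V(G)\subseteq\N$. The \emph{weight} of a finite subgraph $P$ is $\sum_{v\in V(P)}2^v$.
A linkage between two $k$-sets is \emph{light} if no linkage between these two sets has smaller weight.

\begin{lemma}\label{lem:light}
Let $V(G)\subseteq\N$ and $u,v\in V(G)$. Only finitely many $u$--$v$ paths are contained in light linkages between $k$-sets.
\end{lemma}

\begin{proof}
Take $K$ from Lemma~\ref{lem:finite} with $j=k$, and let $m$ be the largest element of $V(K)\cup\{u,v\}$.
Let $P$ be a light $Y$--$S$ linkage with $|Y|=|S|=k$, one of whose paths, $P_1$ say, contains $u$ and $v$.
We show that $uP_1v$ has no vertex $x>m$.

Suppose it has, and put $H=(P\cup K)-x$.
As $2^x>2^0+\dots+2^m$, the graph $H$ weighs less than $P$, so it contains no $Y$--$S$ linkage.
Hence a set $F$ of at most $k-1$ vertices separates $Y$ from $S$ in $H$.
It meets each of the other $k-1$ paths of $P$, and therefore avoids $P_1$.
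So $K-F$ contains a $u$--$v$ path.
Together with the two parts of $P_1$ outside $uP_1v$, this path connects $Y$ to $S$ in $H-F$, a contradiction.
\end{proof}

\subsection{Limits of linkages}

A \emph{track} is a ray or a single vertex.
Given a family of disjoint tracks, we write $W$ for the set of those that are single vertices.

\begin{theorem}\label{thm:limit}
Let $\lambda$ be regular, and let $(Y^\alpha:\alpha<\lambda)$ be a sequence of $k$-sets linked to a finite set $S$.
After passing to a subsequence, there are disjoint tracks $R_1,\dots,R_k$ and, for every $\alpha$, disjoint paths $Q_1^\alpha,\dots,Q_k^\alpha$ with union $Q^\alpha$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{L1} $Q_i^\alpha$ leads from a vertex $y_i^\alpha$ to a vertex of $R_i$, where $Y^\alpha=\{y_1^\alpha,\dots,y_k^\alpha\}$;
\item\label{L2} the graphs $Q^\alpha-W$ are pairwise disjoint;
\item\label{L3} if $R_i$ is a ray, then $\lambda=\aleph_0$ and $R_i$ splits into consecutive disjoint paths $R_i^0,R_i^1,\dots$ such that $Q_i^n$ ends in the first vertex of $R_i^n$, and $Q^n$ meets $R_i$ only in $R_i^n$.
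\end{enumerate}
\end{theorem}

Note that $Q_i^\alpha$ may cross the rays. However, it can meet $W$ only in its own track $R_i$, since each vertex of $W$ ends one of the disjoint paths of $Q^\alpha$.

\begin{proof}
Choose $Y^\alpha$--$S$ linkages $P^\alpha$.
Passing to a subsequence and shrinking $S$, we may assume that $S=\{s_1,\dots,s_k\}$.

Suppose that $\lambda$ is uncountable.
By the $\Delta$-system lemma we may assume that any two of the sets $V(P^\alpha)$ intersect in the same finite set $X\supseteq S$.
Follow each path of $P^\alpha$ from $Y^\alpha$ to its first vertex in $X$.
For $\lambda$ many $\alpha$ the resulting paths end in the same $k$-set $W$, and these paths are as required.

Now let $\lambda=\aleph_0$.
Replacing $G$ by the union of the linkages, we may assume that $V(G)\subseteq\N$.
Choose each $P^n$ anew as a light $Y^n$--$S$ linkage, and let $P_i^n$ be its path at $s_i$, directed away from $s_i$.
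For an index $i$ and a vertex $v$, consider the sequence whose $n$-th term is $P_i^nv$ if $v\in P_i^n$, and is empty otherwise.
By Lemma~\ref{lem:light} it takes only finitely many values.
There are countably many pairs $(i,v)$, so after passing to a diagonal subsequence all these sequences are eventually constant.

For fixed $i$, any two non-empty eventual values are initial segments of a common path $P_i^n$.
Hence their union $R_i'$ is a path or ray starting at $s_i$, and
\begin{itemize}
\item each finite initial segment of $R_i'$ is an initial segment of $P_i^n$ for all large $n$;
\item each vertex outside $R_i'$ lies on $P_i^n$ for only finitely many $n$.
\end{itemize}
By the first property the $R_i'$ are disjoint.

We select the subsequence and the graphs $Q^m$ recursively.
Let $X$ be the vertex set of $Q^0\cup\dots\cup Q^{m-1}$.
If $R_i'$ is finite, let $r_i^m$ be its last vertex.
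Otherwise let $r_i^m$ be a vertex of $R_i'$ after all its vertices in $X$.
Choose $n$, larger than all earlier choices, such that every $P_i^n$ begins with $R_i'r_i^m$ and avoids $X\setminus V(R_i')$.
Let $Y^n$ be the $m$-th term of the subsequence, and let $Q_i^m$ be $r_i^mP_i^n$ in reverse direction.

Finally put $R_i=r_i^0R_i'$. Then~\ref{L1} holds.
For every $j$, the graph $Q^m$ avoids the vertices of $R_j'$ before $r_j^m$.
Hence it meets $X$ only in $W$, which gives~\ref{L2}.
If $R_j$ is a ray, then $Q^m$ also avoids $r_j^{m+1}R_j$.
So~\ref{L3} holds when $R_j^m$ runs from $r_j^m$ to the vertex before $r_j^{m+1}$.
\end{proof}

A \emph{leg} for a family of tracks is a path whose last vertex, its \emph{foot}, lies on one of the rays, and which has no other vertex on a track.
Its first vertex is its \emph{tip}.
In Theorem~\ref{thm:limit}, let $L_i^\alpha$ be the part of $Q_i^\alpha$ up to its first vertex on a track.
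Then either $L_i^\alpha$ is a leg, or $R_i$ is a single vertex and $L_i^\alpha=Q_i^\alpha$.

\begin{lemma}\label{lem:reroute}
If every $Y^\alpha$ induces a complete graph, then the tracks in Theorem~\ref{thm:limit} can be chosen so that, for each $\alpha$, at most two of $L_1^\alpha,\dots,L_k^\alpha$ end on any one ray.
\end{lemma}

\begin{proof}
We may assume that some track is a ray.
Let $G_n$ be the union of $Q^n$, $G[Y^n]$ and the segments $R_i^n$, with $W$ deleted.
These finite graphs are disjoint.
In each $G_n$, replace the segments $R_i^n$ by disjoint paths with the same respective ends, using as few edges outside $Q^n$ as possible.
This preserves \ref{L1}--\ref{L3}.

Suppose that, for the new tracks, $L_p^n,L_q^n,L_r^n$ end in vertices $u,v,w$ that lie in this order on $R_i^n$.
Then $uR_i^nw$ visits three components of $Q^n$, so it has at least two edges outside $Q^n$.
Replace it by the path formed by $L_p^n$, the edge $y_p^ny_r^n$ and $L_r^n$.
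This path lies in $G_n$, meets the tracks only in $u$ and $w$, and has just one edge outside $Q^n$. This contradicts minimality.
\end{proof}

\subsection{Connecting the tracks}

A \emph{connector} for a family of disjoint tracks is a finite connected subgraph of $G-W$ that meets each of the rays and contains a neighbour of each vertex of $W$.

\begin{lemma}\label{lem:assembly}
Suppose that $h$ disjoint tracks have infinitely many disjoint connectors.
Let $M\neq\emptyset$ be finite, and let $L_i^n$ \textup{(}$i\in M$, $n\in\N$\textup{)} be disjoint legs with tips $y_i^n$ such that, for each $n$, at most two of the $L_i^n$ end on any one ray.

Then there are a blueprint $(B,D)$ of order $h$, an injection $\sigma\colon M\to V(B-D)\times\{0,1\}$, integers $n_0<n_1<\dots$ and a subdivided generalised $\NBD$ in $G$ such that, for all $i$ and $m$:
\begin{itemize}
\item if $\sigma(i)=(b,0)$, then the copy of $v_1^b$ in layer $m$ is $y_i^{n_{m+1}}$;
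\item if $\sigma(i)=(b,1)$, then the copy of $v_0^b$ in layer $m$ is $y_i^{n_m}$.
\end{itemize}
If $|M|=1$, the value of $\sigma$ has the form $(b,0)$.
\end{lemma}

\begin{proof}
Write the tracks as $(R_b:b\in I)$, and let $D\subseteq I$ index the single vertices. As there are legs, $D\neq I$.
A \emph{$bb'$-rung} is an $R_b$--$R_{b'}$ path that meets no other track.
For a connector $\Gamma$, the pairs $bb'$ for which $\Gamma$ contains a $bb'$-rung form a connected graph on $I\setminus D$.
Moreover, every vertex of $W$ sends a rung through $\Gamma$ to some ray.
So $\Gamma$ provides rungs for the edges of a tree on $I$ in which the elements of $D$ are leaves.
Infinitely many of the connectors yield the same tree $B$.
Thus for every $e\in E(B)$ there are infinitely many $e$-rungs that are disjoint outside $W$.

Restricting to infinitely many $n$, we may assume that the following do not depend on $n$: the ray on which $L_i^n$ ends, the order of two feet on the same ray, and whether $L_i^n$ is trivial.
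Put $\sigma(i)=(b,0)$ if $L_i^n$ has the first or only foot on $R_b$, and $\sigma(i)=(b,1)$ if it has the second.
Let $L^n=\bigcup_{i\in M}L_i^n$.

Fix an order of $E(B)$.
Choose $L^{n_0}$, then one rung for each edge of $B$ in this order, then $L^{n_1}$ with $n_1>n_0$, then again one rung for each edge, and so on.
Make each choice disjoint outside $W$ from all earlier choices, and such that it meets each ray only after them.
This is possible because only finitely many vertices outside $W$ have to be avoided.

Assign to layer $m$ the legs $L_i^{n_m}$ with $\sigma(i)$ of the form $(b,1)$, the rungs chosen between $L^{n_m}$ and $L^{n_{m+1}}$, and the legs $L_i^{n_{m+1}}$ with $\sigma(i)$ of the form $(b,0)$.
On a ray $R_b$, the ends of these paths are distinct, precede those for layer $m+1$, and occur in an order independent of $m$.
There is at least one of them and there are at most $(h-1)+2$.
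Let $P_b$ have one node for each, in this order, from $v_\bot^b$ to $v_\top^b$.
Add an edge $v_0^bv_\bot^b$ if there are non-trivial legs with value $(b,1)$, and an edge $v_\top^bv_1^b$ if there are non-trivial legs with value $(b,0)$.
Otherwise put $v_0^b=v_\bot^b$ or $v_1^b=v_\top^b$, respectively.
Then $P_b$ has length at most $h+2$.
The assigned paths and the tracks, with each ray started at its first vertex of layer $0$, form the required subdivision.
\end{proof}

\section{Minors for regular cardinals}\label{sec:regular}

In this section and the next, $Z$ is a set of size $\kappa$ that is $k$-anchored at $S$.

A \emph{book} consists of a $k$-set $Y$, its \emph{base}, and disjoint finite connected subgraphs of $G-Y$, its \emph{pages}.
Each page has to contain a vertex of $Z$ and a neighbour of every vertex of $Y$.
Given an enumeration $y_1,\dots,y_k$ of $Y$, a page \emph{realises} a template if it contains a subdivision of its tree in which $c$ lies in $Z$ and each $\gamma(i)$ is adjacent to $y_i$.

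\begin{lemma}\label{lem:template}
If a book with enumerated base has $\mu$ pages, where $\mu$ is regular, then $\mu$ of its pages realise the same template.
\end{lemma}

\begin{proof}
In each page mark a vertex $c\in Z$ and a neighbour $\gamma(i)$ of each $y_i$.
Take a minimal subtree of the page containing the marked vertices, and suppress its unmarked vertices of degree $2$.
The result is one of finitely many templates.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $\kappa$ be regular. Then there is a book with $\kappa$ pages, or $\kappa=\aleph_0$ and $G$ contains a subdivided generalised graph of type~\ref{II} with core in $Z$.
In both cases $G$ contains a subdivided generalised $k$-typical graph whose core is a subset of $Z$ of size $\kappa$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, as Lemma~\ref{lem:template} turns a book into a subdivided generalised $K_{k,\kappa}$.
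For the first, take a maximal family $\mathcal H$ of disjoint finite connected subgraphs, each containing at least $k$ vertices of $Z$.

Suppose that $|\mathcal H|<\kappa$.
Then $X=S\cup V(\bigcup\mathcal H)$ has size less than $\kappa$, and hence has fewer than $\kappa$ finite subsets.
By Observation~\ref{obs}, fewer than $\kappa$ vertices of $Z$ lie in components of $G-X$ with fewer than $k$ neighbours.
By maximality, each component of $G-X$ contains fewer than $k$ vertices of $Z$.
So $\kappa$ components meet $Z$ and have at least $k$ neighbours.
By regularity, $\kappa$ of them have the same $k$-set $Y\subseteq X$ in their neighbourhood.
Each of these contains a page for the base $Y$.

Now suppose that $\mathcal H=\{H^\alpha:\alpha<\kappa\}$.
Apply Theorem~\ref{thm:limit} to $k$-sets $Y^\alpha\subseteq Z\cap V(H^\alpha)$, and discard the finitely many $\alpha$ for which $H^\alpha$ meets $W$.
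Each graph $(H^\alpha\cup Q^\alpha)-W$ is a connector that meets $Z$.
Every vertex lies in at most two of them, so each meets only finitely many others, and we can select $\kappa$ disjoint ones.
If no track is a ray, they are the pages of a book with base $W$.
Otherwise $\kappa=\aleph_0$, and each of them contains a leg with tip in $Z$.
Lemma~\ref{lem:assembly}, with $h=k$ and $|M|=1$, then gives the subdivision of type~\ref{II}.
\end{proof}

\section{Minors for singular cardinals}\label{sec:singular}

\begin{theorem}\label{thm:singular}
Let $\kappa$ be singular. Then $G$ contains a subdivided generalised $k$-typical graph whose core is a subset of $Z$ of size $\kappa$.
\end{theorem}

\begin{proof}
Put $\lambda=\cf\kappa$. We find $\lambda$ books, join their bases by a skeleton, and then attach the pages.

\smallskip\noindent\emph{The books.}
For each $\alpha<\lambda$, Theorem~\ref{thm:regular} applied to a subset of $Z$ of size $\kappa_\alpha>\aleph_0$ gives a book with $\kappa_\alpha$ pages. Let $Y^\alpha$ be its base.
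We claim that $Y^\alpha$ is linked to $S$.
Given a set $F$ of fewer than $k$ vertices, pick $y\in Y^\alpha\setminus F$ and $k$ pages avoiding $F$.
By Observation~\ref{obs}, one of these pages is connected to $S$ in $G-F$, and hence so is $y$.
The claim follows from Menger's theorem.

We shall pass to subsequences of the books several times.
The number $\mu_\alpha$ of pages of the $\alpha$-th book will always be a regular cardinal with $\mu_\alpha\geq\kappa_\alpha>\lambda$, strictly increasing with $\alpha$.

Let $G^+$ arise from $G$ by making every $Y^\alpha$ complete.
Apply Theorem~\ref{thm:limit} and Lemma~\ref{lem:reroute} in $G^+$.
After passing to a subsequence and renumbering the tracks, there are $\ell$ and $f$ such that, for all $\alpha$:
\begin{itemize}
\item for $i\leq\ell+f$, the track $R_i$ is a single vertex and $L_i^\alpha=Q_i^\alpha$; this path is trivial if and only if $i\leq\ell$;
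\item for $i\in M:=\{\ell+f+1,\dots,k\}$, the path $L_i^\alpha$ is a leg.
\end{itemize}
By Lemma~\ref{lem:template}, after discarding pages and passing to a further subsequence, all pages of all books realise one template with respect to the enumerations $y_1^\alpha,\dots,y_k^\alpha$.

\smallskip\noindent\emph{The skeleton.}
If $M=\emptyset$, then $H=\bigcup_\alpha Q^\alpha$ is a subdivided skeleton of type~\ref{III}, by Theorem~\ref{thm:limit}\ref{L2}.

Suppose that $h:=|M|>0$. Then there is a ray among the tracks, so $\lambda=\aleph_0$.
Let $X$ consist of the vertices of the paths $Q_i^n$ with $i\notin M$ and $n$ odd.
The graph $G^+-X$ contains the tracks $R_i$ with $i\in M$, which include all the rays, and it contains the disjoint legs $L_i^n$ with $i\in M$ and $n$ odd.
For even $n$ it also contains
\[ \Gamma^n=(Q^n\cup G^+[Y^n])-W. \]
The graphs $\Gamma^n$ are disjoint and connected, and they meet every ray.
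If $i\in M$ and $R_i$ is a single vertex, then $Q_i^n$ is non-trivial because it meets a ray, so $R_i$ has a neighbour in $\Gamma^n$.
Thus the $\Gamma^n$ are connectors for $(R_i:i\in M)$.

Apply Lemma~\ref{lem:assembly} in $G^+-X$ to these tracks, connectors and legs.
It yields a subdivided generalised $\NBD$, an injection $\sigma$ and odd indices $n_0<n_1<\dots$.
Keep only the books with indices $n_{2\alpha+h+1}$, for $\alpha\in\N$, and renumber them and their paths by $\alpha$.
Now $y_i^\alpha$ is the copy of $v_1^b$ in layer $2\alpha+h$ if $\sigma(i)=(b,0)$, and the copy of $v_0^b$ in layer $2\alpha+h+1$ if $\sigma(i)=(b,1)$.
Adding the paths $Q_i^\alpha$ with $i\notin M$, whose vertices lie in $X$, we obtain a subdivided skeleton $H$ of type~\ref{IV}.

In either case $H$ has size at most $\lambda$.
The ends of an edge of $H$ that is missing from $G$ lie in the base of one of the original books, so they are joined in $G$ by more than $\lambda$ internally disjoint paths.
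Replace these edges one after another by such paths, with interiors avoiding $H$ and all earlier replacements.
We may thus assume that $H\subseteq G$.

\smallskip\noindent\emph{The pages.}
Since $\mu_\alpha$ is regular and exceeds $\lambda$ and all earlier $\mu_\beta$, the union of $H$ with all pages of the books before the $\alpha$-th has size less than $\mu_\alpha$.
So we can select $\kappa_\alpha$ pages of the $\alpha$-th book that avoid this union.
Add to $H$ the subdivided template in each selected page, together with its edges to $y_1^\alpha,\dots,y_k^\alpha$.
This is the desired subdivision.
\end{proof}

\section{Duality}\label{sec:duality}

It remains to relate \ref{d} to \ref{e}. This uses nothing from Sections~\ref{sec:linkages}--\ref{sec:singular}.
Let $A$ and $\kappa$ be as in Theorem~\ref{thm:main}.
Call a set of vertices \emph{small} if fewer than $\kappa$ vertices separate it from $A$.
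Subsets and finite unions of small sets are small.

We use two standard inequalities for vertex sets $C,D$ with finite neighbourhoods:
\begin{align}
|N(C\cap D)|+|N(C\cup D)|&\leq|N(C)|+|N(D)|,\label{eq:sub}\\
|N(C\setminus N[D])|+|N(D\setminus N[C])|&\leq|N(C)|+|N(D)|.\label{eq:posi}
\end{align}
They hold because, in each line, both neighbourhoods on the left lie in $N(C)\cup N(D)$, and their intersection lies in $N(C)\cap N(D)$.

\begin{lemma}\label{lem:step}
If \ref{e} fails, then every finite set $S\subseteq V(G)$ lies in a small set $U$ such that every component of $G-U$ has fewer than $k$ neighbours.
\end{lemma}

\begin{proof}
By Zorn's lemma there is a maximal set $Z\subseteq A$ that is $k$-anchored at $S$. By assumption $|Z|<\kappa$.
For each subset of $Z$ of size less than $k$ fix a linkage to $S$.
Let $X$ consist of $S$, $Z$ and the vertices of these linkages, so that $|X|<\kappa$.
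A \emph{pocket} is a subset of $V(G)\setminus S$ whose neighbourhood is a finite subset of $X$.
If $C,D$ are pockets, then so are $C\cap D$, $C\cup D$ and $C\setminus N[D]$.

Let $a\in A\setminus X$.
By the maximality of $Z$ there is a set $Y\subseteq Z$ with $|Y|<k$ such that $Y\cup\{a\}$ is not linked to $S$.
So a set $F$ of at most $|Y|$ vertices separates $Y\cup\{a\}$ from $S$.
It meets all $|Y|$ paths of the linkage fixed for $Y$, whence $F\subseteq X$.
The component of $G-F$ containing $a$ is therefore a pocket with fewer than $k$ neighbours.

Among the pockets containing $a$ with the fewest neighbours, let $D_a$ be inclusion-minimal.
It exists by Zorn's lemma, since any finitely many neighbours of the intersection of a chain are neighbours of one of its members.
Then $|N(D_a)|<k$, and $D_a$ is connected by minimality.

We claim that for $a,b\in A\setminus X$ either one of $D_a,D_b$ contains the other, or $D_a\cap N[D_b]=\emptyset$.
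Suppose first that $a\in D_b$.
The pocket $D_a\cup D_b$ contains $b$, so it has at least $|N(D_b)|$ neighbours.
By~\eqref{eq:sub}, the pocket $D_a\cap D_b$ has at most $|N(D_a)|$ neighbours.
As it contains $a$, it equals $D_a$.
The case $b\in D_a$ is symmetric.
In the remaining case $a\in D_a\setminus N[D_b]$ and $b\in D_b\setminus N[D_a]$, because $a,b\notin X$.
The same argument with~\eqref{eq:posi} gives $D_a\setminus N[D_b]=D_a$, proving the claim.

Put $U=V(G)\setminus\bigcup_a D_a$, which contains $S$.
By the claim, the sets $D_a$ containing a given vertex $v\notin U$ form a chain, and their union is the component of $G-U$ containing $v$.
Any finitely many neighbours of this union are neighbours of one $D_a$.
So the component has fewer than $k$ neighbours, all of them in $X$.
As $A\setminus X$ avoids $U$, it follows that $X$ separates $A$ from $U$.
\end{proof}

\begin{theorem}\label{thm:duality}
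Statements \ref{d} and \ref{e} are equivalent.
\end{theorem}

\begin{proof}
Suppose that \ref{e} fails.
We grow, by transfinite recursion, a tree-decomposition of an induced subgraph $G[U]$ with small parts and adhesion less than $k$, such that
\begin{itemize}
\item[$(\dagger)$] for each component $C$ of $G-U$, the set $N(C)$ has size less than $k$ and lies in some part.
\end{itemize}
Start with a single empty part.
If $G-U$ has a component $C$, pick $v\in C$, and let $U'$ be given by Lemma~\ref{lem:step} for $S=N(C)\cup\{v\}$.
Attach a new leaf with part $U'\cap N[C]$ to a node whose part contains $N(C)$.
The new part is small and meets $U$ exactly in $N(C)$.
The components of $C-U'$ are components of $G-U'$, and their neighbours lie in the new part.
So we again have a tree-decomposition satisfying $(\dagger)$.

At limit steps take unions.
Any finitely many neighbours of a component at a limit step are neighbours of a single component at an earlier step, so $(\dagger)$ persists.
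Each successor step enlarges $U$.
Hence the recursion ends with $U=V(G)$, and \ref{d} fails.

Conversely, suppose that $(T,(V_t))$ is a tree-decomposition of $G$ with small parts and adhesion less than $k$, and let $Z\subseteq A$ be $k$-anchored at $S$.
Take a finite subtree $T'\subseteq T$ whose parts cover $S$, and let $U$ be the union of these parts.
Then a set $X$ of size less than $\kappa$ separates $A$ from $U$.
For a component $C$ of $G-U$, the nodes whose parts meet $C$ lie in one component of $T-T'$.
So $N(C)$ is contained in an adhesion set, and $|N(C)|<k$.

Every $z\in Z\setminus X$ lies in such a component $C$, and $N(C)$ separates $z$ from $S$.
Since $X$ separates $z$ from $U$, either $C$ meets $X$ or $N(C)\subseteq X$.
Thus fewer than $\kappa$ sets $N(C)$ occur in this way, and Observation~\ref{obs} gives $|Z|<\kappa$. So \ref{e} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
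Since $k$-connected sets are $k$-anchored, \ref{a} implies \ref{e}.
By Theorems~\ref{thm:regular} and~\ref{thm:singular}, \ref{e} implies \ref{c}.
By Lemma~\ref{lem:easy}, \ref{c} implies \ref{b} and \ref{b} implies \ref{a}, each time with the same subset of $A$.
Finally, \ref{d} is equivalent to \ref{e} by Theorem~\ref{thm:duality}.
\end{proof}

\end{document}
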